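# Fractal smallness and translations in arbitrary Polish groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zindulka matched four classes of small sets defined by fractal dimensions with classes of sets arising from translations in the Cantor group. We extend the whole correspondence to every locally compact Polish group. In particular, the null-additive sets in such a group are exactly the sets of strict measure zero. We also prove that the meager-additive sets are exactly the sets of sharp measure zero in every Polish group with a complete metric. These results answer two questions of Zindulka. Finally, we prove a conjecture of Hrušák and Zindulka: under CH, the Galvin–Mycielski–Solovay theorem holds in a Polish group if and only if the group is locally compact.

## 1. Introduction

Zindulka [Z1] considered separable metric spaces all of whose uniformly continuous images have dimension zero. Four notions of dimension give four classes, listed here in increasing order. Their covering descriptions are recalled in §2.

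| Dimension | Name in [Z1] | Name used here |
|---|---|---|
| packing | $\mathcal P$-null | strict measure zero |
| directed lower packing | $\underrightarrow{\mathcal P}$-null | directed $\mathcal P$-null |
| upper Hausdorff | $\overline{\mathcal H}$-null | sharp measure zero |
| Hausdorff | $\mathcal H$-null | strong measure zero |

Let $\mathcal M$ be the ideal of meager subsets of a Polish group $G$. If $G$ is locally compact, let $\mathcal N$ be the ideal of Haar null sets and $\mathcal E$ the σ-ideal generated by closed null sets. A set $X\subseteq G$ is *$\mathcal J$-additive* if $XJ\in\mathcal J$ for all $J\in\mathcal J$. It is *strongly null* if $XM\ne G$ for all $M\in\mathcal M$.

The main theorem of [Z1] identifies the four classes in $2^\omega$. They are, respectively, the $\mathcal N$-additive sets, the (T′)-sets of Nowik and Weiss [NW], the $\mathcal M$-additive (equivalently, $\mathcal E$-additive) sets, and the strongly null sets.

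### Best previous results

**Null-additive sets.** Zindulka [Z4] proved that strict measure zero implies $\mathcal N$-additivity in every locally compact Polish group. Building on Shelah's characterization [S], he proved the converse for finite products of $2^\omega$, $\mathbb R$ and $\mathbb T$. He calls the general converse the "question of major importance".

**Meager-additive sets.** Zindulka [Z2, Z3] proved that sharp measure zero implies $\mathcal M$-additivity in locally compact Polish groups. He proved the converse in Polish groups with a two-sided invariant metric. In [Z3] he asks whether the equivalence holds in all locally compact Polish groups, and whether it consistently fails in other Polish groups.

**Strongly null sets.** The Galvin–Mycielski–Solovay theorem [GMS] identifies strongly null sets of reals with strong measure zero sets. Kysiak [K] and Fremlin [F] extended it to all locally compact Polish groups. For a general Polish group, the statement is understood with a left-invariant metric. Under CH it fails for $\mathbb Z^\omega$ [HWZ]. It also fails under CH for non-locally compact groups that have an invariant metric or are closed subgroups of $S_\infty$ [HZa]. Conjecture 3.6 of [HZi] asserts that under CH it fails in every non-locally compact Polish group.

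**Other characterizations in $2^\omega$.** Pawlikowski [P] proved that $X$ has strong measure zero if and only if $X+E\in\mathcal N$ for all $E\in\mathcal E$. Weiss [W] proved that $(\mathcal M\cap\mathcal N)$-additive sets are $\mathcal N$-additive.

### New results

**Theorem A.** *Let $G$ be any Polish group and $X\subseteq G$. The following are equivalent.*

1. *$X$ has sharp measure zero in some (equivalently, every) complete compatible metric on $G$.*
2. *$XM$ is meager for every meager $M$.*
3. *$MX$ is meager for every meager $M$.*
4. *For every meager $M$ there is a σ-compact $F\supseteq X$ such that $FM$ is meager.*

Write $\limsup_{n\in I}A_n$ for the set of points lying in $A_n$ for infinitely many $n\in I$.

**Theorem B.** *Let $G$ be any locally compact Polish group, $\mu$ a left Haar measure, and $X\subseteq G$.*

1. *The following are equivalent: $X$ has strict measure zero; $X$ is $\mathcal N$-additive; $X$ is $(\mathcal M\cap\mathcal N)$-additive; $XN$ is null for every nowhere dense null set $N$.*
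2. *$X$ is directed $\mathcal P$-null if and only if, for every sequence of compact sets $A_n$ with $\mu(A_n)\to0$, there is an infinite $I\subseteq\omega$ such that $X\cdot\limsup_{n\in I}A_n$ is null.*
3. *$X$ has sharp measure zero if and only if it is $\mathcal E$-additive.*
4. *$X$ has strong measure zero if and only if $XE$ is null for every $E\in\mathcal E$.*

No unimodularity or invariant metric is assumed. In $2^\omega$, part (2) characterizes the combinatorially defined (T′)-sets by translations. It does not settle the question in [Z1] of whether they are the $\mathcal J$-additive sets for a natural ideal $\mathcal J$.

**Theorem C.** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak c$, which follows from CH. Let $G$ be a Polish group that is not locally compact, and let $d$ be any compatible metric on $G$. Then there are a set $X$ of strong measure zero in $(G,d)$ and a closed nowhere dense set $P$ such that $XP=G$.*

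With $d$ left-invariant, Theorem C and the Kysiak–Fremlin theorem prove the conjecture of [HZi]. Some extra axiom is necessary, since consistently every separable metric space of strong measure zero is countable [L, C].

**Corollary D.** *Continuous maps between Polish groups preserve $\mathcal M$-additivity. Continuous maps between locally compact Polish groups preserve $\mathcal N$-additivity. In every locally compact Polish group,*
$$\mathcal N\text{-additive}\ \Longrightarrow\ \mathcal M\text{-additive}\iff\mathcal E\text{-additive},$$
*and each of these notions coincides with its right-handed version.*

## 2. Preliminaries

Throughout, $G$ is a Polish group with identity $e$. All results are trivial or vacuous for discrete groups, so we assume that $G$ has no isolated points. Fix a base $(O_n)_{n\in\omega}$ of nonempty open sets, each listed infinitely often. "Almost all $n$" means all but finitely many $n$.

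Fix a compatible left-invariant metric $\rho$, and put
$$|g|=\rho(g,e),\qquad B(r)=\{g:|g|<r\},\qquad \rho'(x,y)=\rho(x^{-1},y^{-1}).$$
Then $B(r)^{-1}=B(r)$ and $B(r)B(s)\subseteq B(r+s)$. The metric $\rho'$ is right-invariant, and $\rho+\rho'$ is complete [BK, §1.2]. Hence a set that is totally bounded for both $\rho$ and $\rho'$ is relatively compact.

Let $\nu(T,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ needed to cover $T$. In $G$ we use the metric $\rho$ unless another is named.

We use the four classes through the following characterizations [Z1, Theorems 4.3, 5.3, 6.3, 7.2]; see also [Z2, Z4]. Each condition is required **for every** sequence $(\varepsilon_n)$ of positive reals.

- **Strong measure zero:** $X$ has a cover $(A_n)$ with $\operatorname{diam}A_n\le\varepsilon_n$.
- **Sharp measure zero:** there are such sets $A_n$ and a partition of $\omega$ into consecutive finite intervals $J_k$ such that each $x\in X$ lies in $\bigcup_{n\in J_k}A_n$ for almost all $k$.
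- **Strict measure zero:** there are sets $T_n$ with $\nu(T_n,\varepsilon_n)\le n$ such that each $x\in X$ lies in $T_n$ for almost all $n$.
- **Directed $\mathcal P$-null:** there are an infinite $I\subseteq\omega$ and sets $T_n$ with $\nu(T_n,\varepsilon_n)\le n$ such that each $x\in X$ lies in $T_n$ for almost all $n\in I$.

By the same theorems, the bound $n$ in the last two conditions may be replaced by any larger bound independent of $(\varepsilon_n)$.

All four classes are closed under subsets, countable unions and uniformly continuous images [Z1, §2 and Corollary 7.3]. So for subsets of a σ-compact subset of $G$, they do not depend on the compatible metric and are preserved by continuous maps defined on $G$.

A set of sharp measure zero is a countable union of totally bounded sets, as one sees by taking $\varepsilon_n\to0$. Thus condition (1) of Theorem A says exactly that $X$ lies in a σ-compact subset of $G$ and has sharp measure zero for $\rho$.

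Fix positive integers $k_n$. Call $Y$ *$(k_n,\varepsilon_n)$-small* if for every $m$ there is a finite cover $T_m,\dots,T_l$ of $Y$ with $\nu(T_n,\varepsilon_n)\le k_n$ for $m\le n\le l$.

**Lemma 1.** *Let $(k_n)$ be fixed.*

1. *If for every $(\varepsilon_n)$ the set $X$ has a cover $(T_n)$ with $\nu(T_n,\varepsilon_n)\le k_n$, then $X$ has strong measure zero.*
2. *If for every $(\varepsilon_n)$ the set $X$ is a countable union of $(k_n,\varepsilon_n)$-small sets, then $X$ has sharp measure zero.*
3. *Suppose $X=\bigcup_jY_j$, where each $Y_j$ satisfies $\nu(Y_j,\varepsilon_n)\le k_n$ for almost all $n\in I$. Then there are sets $T_n$ with $\nu(T_n,\varepsilon_n)\le nk_n$ such that each $x\in X$ lies in $T_n$ for almost all $n\in I$.*

*Proof.* Given prescribed diameters $(\delta_i)$, split $\omega$ into consecutive intervals of lengths $k_n$. Let $\varepsilon_n$ be the least $\delta_i$ on the $n$th interval. This gives (1).

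For (2), use the same $(\varepsilon_n)$ and write $X=\bigcup_jY_j$ with each $Y_j$ small. At stage $k$, cover $Y_0,\dots,Y_k$ one after another, using consecutive finite ranges of unused indices $n$. The sets used at stage $k$ form the $k$th block.

For (3), let $T_n$ be the union of those $Y_j$ with $j<n$ and $\nu(Y_j,\varepsilon_n)\le k_n$. ∎

The next lemma is used in all three theorems.

**Lemma 2 (localization).** *Let $\mathcal D$ be a family of closed nowhere dense sets such that every nonempty open subset of $G$ contains a member of $\mathcal D$.*

1. *There is a nonempty closed nowhere dense set $P$ such that $P\cap O$ contains a member of $\mathcal D$ whenever $O$ is open and meets $P$. If $G$ is locally compact and all members of $\mathcal D$ are null, then $P$ can be chosen null.*
2. *For such $P$, suppose $XP\subseteq\bigcup_kC_k$ with each $C_k$ closed. Then $X$ is covered by countably many closed sets $F$, each satisfying $FD\subseteq C_k$ for some $D\in\mathcal D$ and some $k$.*

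*Proof.* (1) We construct increasing closed nowhere dense sets $P_n$ and decreasing open sets $\Omega_n\supseteq P_n$. Start with $P_0=\{e\}$ and $\Omega_0=G$.

If $O_n$ meets $P_n$, obtain $P_{n+1}$ by adding to $P_n$ a member of $\mathcal D$ contained in $O_n\cap\Omega_n$. Otherwise put $P_{n+1}=P_n$. Choose $z_n\in O_n\setminus P_{n+1}$ and an open set $\Omega_{n+1}$ with
$$P_{n+1}\subseteq\Omega_{n+1}\subseteq\overline{\Omega_{n+1}}\subseteq\Omega_n\setminus\{z_n\}.$$
In the null case, also require $\mu(\Omega_{n+1})<2^{-n}$.

Let $P=\overline{\bigcup_nP_n}$. Then $P\subseteq\Omega_n\setminus\{z_n\}$ for all $n$. So $P$ is nowhere dense, and it is null in the null case. An open set $O$ meeting $P$ meets some $P_m$. There is $n\ge m$ such that $O_n\subseteq O$ and $O_n$ meets $P_m$. Step $n$ put a member of $\mathcal D$ inside $P\cap O$.

(2) For $k\in\omega$ and $O_n$ meeting $P$, the set $\{x:x(P\cap O_n)\subseteq C_k\}$ is closed and has the required property. For $x\in X$, the closed sets $x^{-1}C_k$ cover $P$. By the Baire category theorem, one of them contains a nonempty set $P\cap O_n$. ∎

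## 3. Meager-additive sets in all Polish groups

**Proposition 3.** *Let $\varepsilon_n>0$. Every nonempty open $O\subseteq G$ contains a closed nowhere dense set $D$ with the following property. If $F\subseteq G$ and $FD$ is nowhere dense, then $F$ is a countable union of relatively compact $(2^n,\varepsilon_n)$-small sets.*

*Proof.* We may assume $\varepsilon_n\downarrow0$. Choose $a\in G$ and $r_0>0$ with $\overline{aB(2r_0)}\subseteq O$.

*Step 1: finite test sets.* Recursively choose $t_n$ with $0<|t_n|<r_n/2$, and put
$$r_{n+1}=|t_n|/3,\qquad Q_0=\{e\},\qquad Q_{n+1}=Q_n\cup Q_nt_n.$$
Then $r_n\to0$, the set $Q_n$ has at most $2^n$ elements, and $Q_nB(r_n)\subseteq B(r_0)$.

Suppose sets $H_n$ satisfy $\operatorname{diam}_\rho H_n\le r_{n+1}$. Then
$$\forall y\in G\ \ \forall m\ \ \exists q\in Q_m:\qquad yqB(r_m)\cap\bigcup_{n<m}H_n=\varnothing. \tag{1}$$
This follows by induction on $m$. Indeed, the balls $yqB(r_{m+1})$ and $yqt_mB(r_{m+1})$ lie in $yqB(r_m)$. Their centers are at distance $3r_{m+1}$, so $H_m$ misses one of them.

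*Step 2: the set $D$.* Choose pairwise disjoint open sets $H_n$, possibly empty, with dense union, such that
$$\operatorname{diam}_\rho H_n\le r_{n+1},\qquad \operatorname{diam}_{\rho'}H_n\le\varepsilon_n,\qquad \operatorname{diam}_\rho(H_nq^{-1})\le2^{-n}\quad(q\in Q_n).$$
To do this, put $H_n=\varnothing$ if $O_n$ meets an earlier $H_i$. Otherwise take a sufficiently small nonempty open subset of $O_n$.

Pick a point $p_n$ in each nonempty $H_n$, and put
$$M=G\setminus\bigcup_{H_n\neq\varnothing}(H_n\setminus\{p_n\}),\qquad D=M\cap\overline{aB(2r_0)}.$$
Both sets are closed and nowhere dense. By disjointness, $M$ contains every $p_n$.

*Step 3: finite covers.* Suppose $FD$ is nowhere dense. For $c$ in a countable dense subset of $G$, let $Y_c=F^{-1}c\cap aB(r_0)$. Then $F=\bigcup_c cY_c^{-1}$. It therefore suffices to show that each $Y=Y_c$ is relatively compact and is $(2^n,\varepsilon_n)$-small for $\rho'$.

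The set $Y^{-1}D\subseteq c^{-1}FD$ is nowhere dense. Hence
$$Z=B(r_0)\setminus\overline{Y^{-1}D}$$
is open and dense in $B(r_0)$. Since $YZ\subseteq aB(2r_0)\setminus D$, we have $YZ\cap M=\varnothing$.

For each $z\in Z$, the set $Yz$ is covered by finitely many $H_n$. To see this, choose $s>0$ with $zB(s)\subseteq Z$. For $y\in Y$, the point $yz$ lies in some $H_n$, and $p_n\notin yzB(s)$. Thus $r_{n+1}\ge s$, which holds for only finitely many $n$.

*Step 4: discarding the first $m$ sets.* Fix $m$. For each $q\in Q_m$, choose $z_q\in Z\cap qB(r_m)$ so close to $q$ that $|qz_q^{-1}|<2^{-m}$. By (1) and Step 3, there is $l\ge m$ with
$$Y\subseteq\bigcup_{n=m}^{l}\ \bigcup_{q\in Q_m}H_nz_q^{-1}. \tag{2}$$
Each set $H_nz_q^{-1}$ has $\rho'$-diameter at most $\varepsilon_n$, and there are at most $2^m\le2^n$ of them for each $n$. So $Y$ is $(2^n,\varepsilon_n)$-small and totally bounded for $\rho'$.

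Right multiplication by $u$ moves every point by $\rho$-distance $|u|$. Also $H_nz_q^{-1}=(H_nq^{-1})(qz_q^{-1})$ and $Q_m\subseteq Q_n$. Hence each set $H_nz_q^{-1}$ in (2) has $\rho$-diameter at most $3\cdot2^{-m}$. So $Y$ is totally bounded for $\rho$ as well, and is relatively compact. ∎

### Proof of Theorem A

**(2)⇒(1).** Given $(\varepsilon_n)$, let $\mathcal D$ be the family of closed nowhere dense sets with the property in Proposition 3. Take $P$ from Lemma 2. Since $XP$ is meager, Lemma 2(2) shows that $X$ is a countable union of relatively compact $(2^n,\varepsilon_n)$-small sets. So $X$ lies in a σ-compact set, and it has sharp measure zero by Lemma 1(2).

**(1)⇒(4).** We adapt the nested open sets argument of [GMS] and [Z3]. Only finitely many open sets need attention at each stage, which makes local compactness unnecessary.

*Claim.* Let $K$ be nonempty and compact, $M$ closed and nowhere dense, and $W$ nonempty and open. There are $\varepsilon>0$ and finitely many nonempty open subsets of $W$ such that, for every $A\subseteq K$ of diameter at most $\varepsilon$, one of them misses $AM$.

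For $x\in K$ choose $z\in W\setminus xM$. By continuity there are open sets $U_x\ni x$ and $W_x\ni z$ with $W_x\subseteq W$ and $U_x^{-1}W_x\cap M=\varnothing$. Take a finite subcover of $K$ by sets $U_x$, and take $\varepsilon$ below a Lebesgue number for it. This proves the claim.

Now let $X\subseteq\bigcup_nK_n$ and $M\subseteq\bigcup_nM_n$. Take both sequences increasing, with $K_n$ nonempty and compact and $M_n$ closed and nowhere dense.

Define finite families $\mathcal W_n$ of nonempty open sets, starting with $\mathcal W_0=\{O_0\}$. Apply the claim to $K_n$, $M_n$ and each $W\in\mathcal W_n$. Let $\varepsilon_n$ be the least of the resulting numbers. Let $\mathcal W_{n+1}$ consist of all the resulting open sets together with $O_0,\dots,O_{n+1}$.

Take $(A_n)$ and $(J_k)$ witnessing sharp measure zero for $(\varepsilon_n)$. Replacing $A_n$ by $\overline{A_n\cap K_n}$ preserves the witnessing property, so assume $A_n\subseteq K_n$ is compact. The compact sets
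$$F_j=\bigcap_{k\ge j}\ \bigcup_{n\in J_k}A_n \tag{3}$$
cover $X$. It remains to show that each $F_jM_i$ is nowhere dense.

Given a basic open set $O_b$, choose $k\ge j$ such that $J_k=[m,l]$ has $m\ge\max(i,b)$. Put $W_m=O_b\in\mathcal W_m$. For $n=m,\dots,l$, choose $W_{n+1}\in\mathcal W_{n+1}$ with $W_{n+1}\subseteq W_n\setminus A_nM_n$. Then $W_{l+1}\subseteq O_b$ misses $F_jM_i$. Thus $F=\bigcup_jF_j$ satisfies condition (4).

The implication **(4)⇒(2)** is immediate. Finally, condition (3) for $X$ is condition (2) for $X^{-1}$, and condition (1) is invariant under inversion. ∎

## 4. Haar measure

In this section $G$ is locally compact. Since $G$ is not discrete, its left Haar measure $\mu$ is nonatomic. The left regular representation $(\lambda_gf)(y)=f(g^{-1}y)$ on real $L^2(\mu)$ is isometric and strongly continuous.

### Sets with almost independent translates

The following lemma replaces the product structure of $2^\omega$. The essential point is that its bound does not depend on $\varepsilon$.

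**Lemma 4.** *Let $C$ be compact with $\mu(C)\le1$. Let $0<p<1$ and $\varepsilon,\tau>0$. There are a compact $L\subseteq C$ and an open $U\supseteq L$ with*
$$p\mu(C)-\tau\le\mu(L)\le\mu(U)\le p\mu(C)+\tau$$
*such that, for all Borel sets $A,S$ with $L\subseteq A\subseteq U$ and $\mu(S)\le1$,*
$$\nu\Big(\big\{x\in G:\ |\mu(S\cap xA)-p\,\mu(S\cap xC)|\ge\tau\big\},\ \varepsilon\Big)\le \frac8{\tau^2}. \tag{4}$$

*Proof.* Put $\eta=\tau^2/8$. Partition $C$ into Borel sets $C_1,\dots,C_s$ of $\rho'$-diameter less than $\varepsilon/2$. Since $\rho'(gc,c)=|g|$,
$$gC_i\cap C_i=\varnothing\quad\text{whenever }|g|\ge\varepsilon/2. \tag{5}$$

If $\mu(C_i)>0$, the normalized measure on $C_i$ admits a sequence of independent Borel events $E_k$ of probability $p$. The functions $1_{E_k}-p1_{C_i}$ are orthogonal and bounded in norm, so they tend weakly to zero. Their inner products with the elements of any norm-compact set therefore tend to zero uniformly.

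For each $f\in L^2(\mu)$, the set $\{\lambda_gf:g\in CC^{-1}\}$ is norm-compact. We can thus choose successively Borel sets $B_i\subseteq C_i$ with $\mu(B_i)=p\mu(C_i)$ such that the functions $f_i=1_{B_i}-p1_{C_i}$ satisfy
$$|\langle f_j,\lambda_gf_i\rangle|\le\eta/s^2\qquad(i<j,\ g\in CC^{-1}). \tag{6}$$
When $C_i$ is null, take $B_i=\varnothing$.

The inner product in (6) vanishes for $g\notin CC^{-1}$, and $\langle f_i,\lambda_gf_j\rangle=\langle f_j,\lambda_{g^{-1}}f_i\rangle$. So the bound in (6) holds for all $i\ne j$ and all $g\in G$.

Put $A_*=\bigcup_iB_i$ and $f=\sum_if_i=1_{A_*}-p1_C$. Then $\mu(A_*)=p\mu(C)$ and $\|f\|_2\le1$. By (5) and (6),
$$|\langle\lambda_xf,\lambda_{x'}f\rangle|\le\eta\quad\text{whenever }\rho(x,x')\ge\varepsilon/2. \tag{7}$$
By regularity, choose a compact $L$ and an open $U$ with $L\subseteq A_*\subseteq U$ and $\mu(U\setminus L)\le\tau/2$.

Let $x_1,\dots,x_k$ belong to the set in (4) and have mutual distances at least $\varepsilon/2$. Since $\mu(A\triangle A_*)\le\tau/2$, there are signs $\sigma_i$ with $\sigma_i\langle1_S,\lambda_{x_i}f\rangle\ge\tau/2$. The Cauchy–Schwarz inequality and (7) give
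$$\frac{k^2\tau^2}4\le\Big\|\sum_{i=1}^k\sigma_i\lambda_{x_i}f\Big\|_2^2\le k+\frac{k^2\tau^2}8.$$
Hence $k\le8/\tau^2$. The balls of radius $\varepsilon/2$ about a maximal such family cover the set in (4). ∎

### Two kinds of test sets

The Baire category step in the next proof follows Shelah's argument for $2^\omega$ [S].

**Proposition 5.** *Let $C$ be compact with $0<\mu(C)\le1$, and let $\varepsilon_n>0$. There are compact sets $A_n\subseteq C$, $n\ge1$, with $\mu(A_n)\le2^{1-n}$ and the following property. If $I$ is infinite and $X\cdot\limsup_{n\in I}A_n$ is null, then $X$ is a countable union of sets $Y$, each satisfying*
$$\nu(Y,\varepsilon_n)\le8\cdot16^n\quad\text{for almost all }n\in I.$$

*Proof.* Apply Lemma 4 to $C$ with $p=2^{-n}$, $\tau=4^{-n}$ and $\varepsilon=\varepsilon_n$, obtaining $L_n$ and $U_n$. Choose an open $V_n$ with $L_n\subseteq V_n\subseteq\overline{V_n}\subseteq U_n$. Put $A_n=C\cap\overline{V_n}$ and $A_n'=C\cap V_n$. Then $\mu(A_n)\le2^{1-n}$.

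Suppose $X\cdot\limsup_{n\in I}A_n$ is null. Choose compact sets $K_j$ of measure at most $1$ that are disjoint from it and have conull union. For $j,b,m\in\omega$, let $Y_{j,b,m}$ consist of the $x\in X$ such that, with $S=K_j\cap O_b$,
$$\mu(S\cap xC)\ge2^{-m},\qquad \mu(S\cap xA_n')=0\quad\text{for all }n\in I,\ n\ge m.$$
For such $x$ and $n$,
$$|\mu(S\cap xA_n')-2^{-n}\mu(S\cap xC)|\ge4^{-n}.$$
So Lemma 4 gives $\nu(Y_{j,b,m},\varepsilon_n)\le8\cdot16^n$ for all $n\in I$ with $n\ge m$.

It remains to show that these sets cover $X$. Given $x\in X$, choose $j$ with $\mu(K_j\cap xC)>0$. Let $R$ be the support of the restriction of $\mu$ to $K_j\cap xC$. It is a nonempty compact subset of $K_j\cap xC$, of full measure in that set.

The sets $R\cap xA_n'=R\cap xV_n$ are open in $R$. No point of $R$ belongs to infinitely many of them with $n\in I$. By the Baire category theorem, for some $m$ the union of those with $n\in I$ and $n\ge m$ is not dense in $R$.

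Choose $O_b$ meeting $R$ and missing this union, and put $S=K_j\cap O_b$. Then $\mu(S\cap xC)>0$, while $\mu(S\cap xA_n')=0$ for all $n\in I$ with $n\ge m$. After increasing $m$, we get $x\in Y_{j,b,m}$. ∎

The next proof follows the density of an open set along a decreasing sequence of compact sets, in the spirit of Pawlikowski [P].

**Proposition 6.** *Let $\varepsilon_n>0$. Every nonempty open set $O$ contains a compact null set $D$ with the following property. If $F\subseteq G$ and $FD$ is null, then for every $m$ the set $F$ has a cover $(T_n)_{n\ge m}$ with $\nu(T_n,\varepsilon_n)\le32^n$.*

*Proof.* Choose a compact $C_0\subseteq O$ with $c=\mu(C_0)\in(0,1]$, and put $\tau_n=c\,4^{-n}/8$. Let $C_{n+1}\subseteq C_n$ be the compact set given by Lemma 4 for $C_n$, $p=1/2$, $\varepsilon_n$ and $\tau_n$. Then
$$|2^{n+1}\mu(C_{n+1})-2^n\mu(C_n)|\le2^{n+1}\tau_n=c\,2^{-n}/4.$$
Hence $c/2\le2^n\mu(C_n)\le3c/2$ for all $n$. In particular, $D=\bigcap_nC_n$ is compact and null.

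Suppose $FD$ is null. We may increase $m$, so assume $2^m\ge512/c^2$. Choose an open $S\supseteq FD$ with $\mu(S)\le2^{-m}c/4$. For $n\ge m$ put
$$T_n=\big\{x:|\mu(S\cap xC_{n+1})-\tfrac12\mu(S\cap xC_n)|\ge\tau_n\big\}.$$
Lemma 4 gives $\nu(T_n,\varepsilon_n)\le512\cdot16^n/c^2\le32^n$.

Fix $x\in F$ and let $a_n=2^n\mu(S\cap xC_n)$. Then $a_m\le c/4$. By compactness, $xC_n\subseteq S$ for large $n$, and so $a_n\ge c/2$ for large $n$. If $x$ belonged to no $T_n$, then for every $n\ge m$ we would have
$$a_n\le \frac c4+\sum_{i\ge m}\frac{c\,2^{-i}}4<\frac c2,$$
a contradiction. ∎

### Proof of Theorem B

We use one elementary estimate. If $A$ is compact and $\mu(A)<\delta$, there is $\varepsilon>0$ such that
$$\mu^*(TA)\le\delta\,\nu(T,\varepsilon)\quad\text{for all }T\subseteq G. \tag{8}$$
Indeed, compactness and outer regularity give $\mu(B(2\varepsilon)A)<\delta$ for small $\varepsilon$. Every set of diameter at most $\varepsilon$ lies in a left translate of $B(2\varepsilon)$.

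**Part (2).** Suppose $X$ is directed $\mathcal P$-null, and let $A_n$ be compact with $\mu(A_n)\to0$. Passing to a subsequence, assume $\mu(A_n)<2^{-n}$. Choose $\varepsilon_n$ by (8) for $A_n$ and $\delta=2^{-n}$. Take $I$ and $(T_n)$ from the covering description. Then
$$X\cdot\limsup_{n\in I}A_n\subseteq\limsup_{n\in I}T_nA_n,\qquad \mu^*(T_nA_n)\le n2^{-n}. \tag{9}$$
The left-hand set is null by the Borel–Cantelli lemma.

Conversely, given $(\varepsilon_n)$, apply the hypothesis to the sets from Proposition 5 to obtain $I$. That proposition and Lemma 1(3) give the covering description with bound $8n\cdot16^n$. This bound is independent of $(\varepsilon_n)$, so $X$ is directed $\mathcal P$-null.

**Part (1).** Suppose $XN$ is null for every nowhere dense null set $N$. Choose a compact nowhere dense $C$ with $0<\mu(C)\le1$. Such a set is obtained from a compact set of measure in $(0,1]$ by deleting a dense open set of smaller measure.

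Given $(\varepsilon_n)$, take the sets $A_n\subseteq C$ from Proposition 5. Their upper limit is nowhere dense and null. Proposition 5 and Lemma 1(3), with $I=\{1,2,\dots\}$, show that $X$ has strict measure zero.

Next suppose $X$ has strict measure zero. That $X$ is $\mathcal N$-additive is proved in [Z4]; here is a short argument. Every open set $U$ is a union of open balls $B_i$ with null boundaries and compact closures contained in $U$. The compact sets $\overline{B_i}\setminus\bigcup_{j<i}B_j$ cover $U$, and their measures sum to $\mu(U)$.

Given a null set $N$, apply this to open supersets of $N$ with summable measures. We obtain compact sets $L_i$ with $\sum_i\mu(L_i)<\infty$ and $N\subseteq\limsup_iL_i$. Discard an initial segment and take unions over suitable consecutive finite blocks. This gives compact sets $A_n$ with $\mu(A_n)<2^{-n}$ and $N\subseteq\limsup_nA_n$. The argument for (9), with $I=\omega$, shows that $XN$ is null.

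Strict measure zero also implies sharp measure zero, and hence $\mathcal M$-additivity by Theorem A. So $X$ is $(\mathcal M\cap\mathcal N)$-additive as well. Each of the two additivity properties in (1) clearly implies the last condition there. Thus all four conditions are equivalent.

**Parts (3) and (4), forward implications.** It suffices to consider a compact null set $E$.

Suppose $X$ has strong measure zero. Given $\delta>0$, choose $\varepsilon_n$ by (8) for $E$ and $\delta2^{-n}$. A cover of $X$ with these diameters gives $\mu^*(XE)\le2\delta$. So $XE$ is null.

Suppose $X$ has sharp measure zero. Use the same $\varepsilon_n$ with $\delta=1$, and take closed witnesses $A_n$ with intervals $J_k$. The closed sets $F_j$ defined by formula (3) cover $X$. Each $F_jE$ is closed because $E$ is compact. Moreover, $\mu(F_jE)\le\sum_{n\in J_k}2^{-n}$ for all $k\ge j$, so $F_jE$ is null. Hence $XE\in\mathcal E$.

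**Part (4), converse.** Apply Proposition 6 with $F=X$, and then Lemma 1(1).

**Part (3), converse.** Let $X$ be $\mathcal E$-additive and fix $(\varepsilon_n)$. Let $\mathcal D$ be the family of compact null sets with the property in Proposition 6 for the sequence $(\varepsilon_n/2)$. These sets are nowhere dense, so Lemma 2 provides a closed null set $P$.

Since $XP\in\mathcal E$, Lemma 2(2) covers $X$ by countably many closed sets $F$, each with $FD$ null for some $D\in\mathcal D$. As $G$ is σ-compact, we may take these sets $F$ compact.

For every $m$, such an $F$ has a cover $(T_n)_{n\ge m}$ with $\nu(T_n,\varepsilon_n/2)\le32^n$. Enlarge $T_n$ to a union of at most $32^n$ open sets of diameter at most $\varepsilon_n$, and pass to a finite subcover. This shows that $F$ is $(32^n,\varepsilon_n)$-small. By Lemma 1(2), $X$ has sharp measure zero. ∎

Corollary D follows from Theorems A and B and the preservation properties in §2. For the right-handed versions, apply these properties to inversion, which preserves $\mathcal M$, $\mathcal N$ and $\mathcal E$.

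## 5. Groups that are not locally compact

In this section $G$ is not locally compact and $d$ is any compatible metric. The set $P$ constructed below is a version of the anti-GMS sets of Hrušák and Zapletal [HZa], and the final recursion follows [HWZ, HZa]. The new ingredients are the next two lemmas, which need no further assumption on $G$.

**Lemma 7.** *For every neighborhood $U$ of $e$ there is a neighborhood $V$ of $e$ such that $U\not\subseteq FV\cup VF$ for every finite $F\subseteq G$.*

*Proof.* Choose a symmetric neighborhood $U_1$ of $e$ with $U_1^2\subseteq U$. If $U_1$ were totally bounded for $\rho$, by symmetry it would be so for $\rho'$. It would then be relatively compact, which is impossible. So there are $r>0$ and $a_1,a_2,\dots\in U_1$ with $\rho(a_i,a_j)\ge2r$ for $i\ne j$. Put $V=B(r)$.

Let $F$ have $k$ elements. Consider the $N\times N$ matrix with entries $a_i^{-1}a_j\in U$. The entries of each row are $2r$-separated for $\rho$, so at most $k$ of them lie in $FV$. The entries of each column are $2r$-separated for $\rho'$, so at most $k$ of them lie in $VF$. Thus at most $2Nk$ positions have their entry in $FV\cup VF$. Take $N>2k$. ∎

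**Lemma 8.** *Every nonempty open $O\subseteq G$ contains a closed nowhere dense set $D$ with the following property. For every positive sequence $(\varepsilon_n)$ there are open sets $A_n$ with $\operatorname{diam}_dA_n\le\varepsilon_n$ and $G=\bigcup_nA_nD$.*

*Proof.* Choose a nonempty open $W$ and a symmetric neighborhood $U$ of $e$ with $UW\subseteq O$. Take $V$ from Lemma 7.

For each $a\in G$ choose $r(a)>0$ with $aB(2r(a))a^{-1}\subseteq V$. Considering separately the cases $r(b)\le r(a)$ and $r(a)\le r(b)$, we get
$$aB(r(a))\,\big(bB(r(b))\big)^{-1}\subseteq Vab^{-1}\cup ab^{-1}V. \tag{10}$$
Let $(\Gamma_i)_{i\in\omega}$ be a locally finite open cover of $G$ refining $\{aB(r(a)):a\in G\}$. Put $\Omega_n=\bigcup_{i<n}\Gamma_i$. By (10), $\Omega_n\Omega_n^{-1}\subseteq FV\cup VF$ for some finite $F$. We can therefore choose
$$g_n\in U\setminus\Omega_n\Omega_n^{-1}.$$
For $w\in W$, both $w$ and $g_n^{-1}w$ lie in $O$. They cannot both lie in $\Omega_n$, since $w(g_n^{-1}w)^{-1}=g_n$. Hence
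$$W\subseteq(O\setminus\Omega_n)\cup g_n(O\setminus\Omega_n). \tag{11}$$

Choose points $h_j$ with $G=\bigcup_jh_jW$. Choose a decreasing sequence $s_n>0$ such that $h_jB(s_n)$ and $h_jg_nB(s_n)$ have $d$-diameter at most $2^{-n}$ for all $j\le n$.

Let $D_i$ be a maximal subset of $O\cap\Gamma_i$ whose points have mutual $\rho'$-distances at least $s_i$. Then $D_i$ is closed and discrete in $G$, and $O\cap\Gamma_i\subseteq B(s_i)D_i$. By local finiteness, $D=\bigcup_iD_i$ is closed and discrete. It is therefore nowhere dense.

Every point of $O\setminus\Omega_n$ lies in some $\Gamma_i$ with $i\ge n$, so $O\setminus\Omega_n\subseteq B(s_n)D$. By (11),
$$W\subseteq B(s_n)D\cup g_nB(s_n)D\quad\text{for every }n.$$
Given $(\varepsilon_n)$ and $j$, choose $n\ge j$ with $2^{-n}\le\min(\varepsilon_{2j},\varepsilon_{2j+1})$. Put $A_{2j}=h_jB(s_n)$ and $A_{2j+1}=h_jg_nB(s_n)$. Then $h_jW\subseteq A_{2j}D\cup A_{2j+1}D$, as required. ∎

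### Proof of Theorem C

Apply Lemma 2 to the family of closed nowhere dense sets with the property in Lemma 8. Let $P$ be the resulting set. We first prove the following statement in ZFC.

> **(∗)** For every positive sequence $(\varepsilon_n)$ there are open sets $A_n$ with $\operatorname{diam}_dA_n\le\varepsilon_n$ such that, with $A=\bigcup_nA_n$, the set $\{p\in P:zp^{-1}\in A\}$ is open and dense in $P$ for every $z\in G$.

Partition $\omega$ into infinite sets $I_b$, one for each $b$ such that $O_b$ meets $P$. By the choice of $P$, there are open sets $A_n$, $n\in I_b$, of the required diameters with
$$G=\bigcup_{n\in I_b}A_n(P\cap O_b).$$
So for every $z$ and every such $b$, some $p\in P\cap O_b$ satisfies $zp^{-1}\in A$. This proves density, and openness follows from continuity.

Now assume $\operatorname{cov}(\mathcal M)=\mathfrak c$. Then in any nonempty Polish space, fewer than $\mathfrak c$ dense open sets have a common point.

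In particular, every $Y\subseteq G$ of size less than $\mathfrak c$ has strong measure zero. To see this, let $(q_k)$ be dense in $G$. For each $y\in Y$, the set
$$\{\sigma\in\omega^\omega:\exists n\ \ d(y,q_{\sigma(n)})<\varepsilon_n/2\}$$
is open and dense. A common point of these sets gives the required cover of $Y$.

Enumerate $G$ as $\{z_\alpha:\alpha<\mathfrak c\}$ and the positive sequences as $\{\varepsilon^\alpha:\alpha<\mathfrak c\}$. Let $A^\alpha$ be the open set given by (∗) for $(\varepsilon^\alpha_{2n})_n$. For each $\alpha$, choose $p_\alpha\in P$ such that
$$x_\alpha:=z_\alpha p_\alpha^{-1}\in\bigcap_{\beta\le\alpha}A^\beta.$$
This requires meeting fewer than $\mathfrak c$ dense open subsets of $P$, so it is possible.

Let $X=\{x_\alpha:\alpha<\mathfrak c\}$. Since $z_\alpha=x_\alpha p_\alpha$, we have $XP=G$.

For each $\beta$, the set $A^\beta$ is covered by sets of diameters at most $\varepsilon^\beta_{2n}$. The remainder $X\setminus A^\beta$ is contained in $\{x_\alpha:\alpha<\beta\}$, so it has size less than $\mathfrak c$. It can therefore be covered by sets of diameters at most $\varepsilon^\beta_{2n+1}$. Hence $X$ has strong measure zero in $(G,d)$. ∎
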